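\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\fS}{\mathfrak S}

\title[Strong quasiconvexity via medians]{Strong quasiconvexity in
hierarchically hyperbolic spaces via medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Russell, Spriano and Tran characterized the strongly quasiconvex subsets of a
hierarchically hyperbolic space by contraction, by divergence, and by their
projections to the associated hyperbolic spaces. We give a short proof of their
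theorem. It passes through a single condition on four points and their medians,
and uses no hulls, hierarchy paths, product regions or distance formula. The
proof removes the bounded domain dichotomy from the hypotheses. It also shows that
strongly quasiconvex subsets are contracting in every quasi-geodesic coarse
median space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasiconvex subset of a hyperbolic space can be recognized in several ways:
quasi-geodesics with endpoints on it stay close to it, it admits a contracting
projection, and paths that avoid it are long. In a general metric space these
properties differ. The first one defines the \emph{strongly quasiconvex}, or
\emph{Morse}, subsets.

Russell, Spriano and Tran proved that the three properties agree in the
hierarchically hyperbolic spaces (HHSs) of Behrstock, Hagen and Sisto
\cite{BHS}. They also described the resulting subsets in terms of the
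projections that make up the hierarchical structure \cite[Theorem~6.3]{RST}.
The purpose of this paper is to give a short proof of that theorem. The original
statement assumes the \emph{bounded domain dichotomy}, namely that the bounded
hyperbolic spaces in the structure are uniformly bounded. We will not need this
assumption.

\begin{thmi}[Characterization of strong quasiconvexity]\label{thm:main}
For a non-empty subset $Y$ of a hierarchically hyperbolic space $(X,\fS)$, the
following are equivalent.
\begin{enumerate}
\item $Y$ is $(A,D)$--contracting for some $A,D$.
\item The lower relative divergence of $X$ with respect to $Y$ is at least
quadratic.
\item The lower relative divergence of $X$ with respect to $Y$ is completely
superlinear.
\item $Y$ is $Q$--strongly quasiconvex for some $Q$.
\item $Y$ is $k$--hierarchically quasiconvex and has the $B$--orthogonal
projection dichotomy for some $k,B$.
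\end{enumerate}
Given $(X,\fS)$, each of $(A,D)$, $Q$ and $(k,B)$ determines the other two.
\end{thmi}

\noindent\textbf{The shadow dichotomy.}
Any three points $x,x',y$ of an HHS have a coarse median $\md{x,x',y}$, which we
think of as the shadow of $y$ on the interval between $x$ and $x'$. The proof
revolves around the following condition.
\begin{quote}
\emph{If two points of $Y$ cast distant shadows on an interval, then those
shadows are close to $Y$.}
\end{quote}
Strong quasiconvexity implies this condition by a sliding argument. The
condition in turn produces a gate map onto $Y$ and shows that the map is
contracting. Since it involves only four points, it can be compared with (5) by
looking at a single quadrilateral in two of the hyperbolic spaces. Only this
last comparison needs the hierarchy, so we also obtain an answer to
\cite[Question~3]{RST} for Bowditch's coarse median spaces \cite{Bow13}.

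\begin{thmi}[Strongly quasiconvex subsets of coarse median spaces]\label{thm:cm}
Conditions (1)--(4) are equivalent in every quasi-geodesic coarse median space,
of finite rank or not. The constants $(A,D)$ and the gauge $Q$ determine each
other.
\end{thmi}

\noindent\textbf{Earlier work.}
The proof of $(4)\Rightarrow(5)$ in \cite{RST} first builds hierarchically
quasiconvex hulls out of hierarchy paths. It then constructs spiral
quasi-geodesics in product regions and connects them to $Y$ using active
subpaths and the bridge theorem. The proof of $(5)\Rightarrow(1)$ there combines
the distance formula with a case analysis of domains. Both arguments are replaced
here by Sections~\ref{sec:shadows} and~\ref{sec:char}. Apart from the axioms, the
only fact about HHSs that we use is the existence of medians.

There is a second route to $(1)\Leftrightarrow(4)$, which also avoids the bounded
domain dichotomy. Sisto and Zalloum show that Morse subsets of injective spaces
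are strongly contracting \cite{SZ}, and Haettel, Hoda and Petyt show that every
HHS is quasi-isometric to an injective space \cite{HHP}. The latter theorem rests
on the approximation of hulls by cube complexes, and this route does not address
(5). For quasi-geodesics, see also \cite{ABD} and the recent work of Dru\c{t}u,
Spriano and Zbinden \cite{DSZ26}, which covers HHSs and geodesic median spaces.

Several ideas below come from elsewhere. Testing strong quasiconvexity on three
sides of a rectangle is familiar from cube complexes \cite{CS,Gen} and is the
motivating picture in \cite{RST}. Lemma~\ref{lem:leg} extends an argument of
Fioravanti and Sisto \cite[Lemmas~3.1 and~3.3]{FS} from two segments to three.
A coarse continuity argument similar to our sliding step is used for combings in
\cite{DSZ25}. The link between crossing and orthogonality in
Proposition~\ref{prop:converse} is familiar from \cite{BHSflats}. The shadow
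dichotomy itself resembles \cite[Lemma~8.4]{RST}, which is there a consequence
of the main theorem.

\subsection{Outline of the paper}
Section~\ref{sec:coarse} fixes conventions. Section~\ref{sec:div} proves the
standard implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and
Section~\ref{sec:hhs} lists what we need about HHSs. The new arguments are in
Section~\ref{sec:shadows}, which proves $(4)\Rightarrow(1)$, and in
Section~\ref{sec:char}, which treats (5).

\section{Coarse geometry}\label{sec:coarse}

\subsection{Strong quasiconvexity and contraction}
Throughout, $X$ is a quasi-geodesic space, $Y\subseteq X$ is non-empty, and
$N_r(Y)=\{x: d(x,Y)<r\}$.

\begin{defn}[Strongly quasiconvex subset]
The subset $Y$ is \emph{$Q$--strongly quasiconvex} if, for all $\lambda$ and
$\epsilon$, every $(\lambda,\epsilon)$--quasi-geodesic with endpoints in $Y$ lies
in $N_{Q(\lambda,\epsilon)}(Y)$.
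\end{defn}

\begin{defn}[Contracting subset]
Let $0<A\le 1\le D$. A map $g\colon X\to Y$ is \emph{$(A,D)$--contracting} if it
is $(D,D)$--coarsely Lipschitz, moves each point of $Y$ by at most $D$, and sends
the ball of radius $A\,d(x,Y)$ about any $x\in X$ to a set of diameter at most
$D$. If such a map exists, we call $Y$ \emph{$(A,D)$--contracting}.
\end{defn}

Both notions are quantitatively invariant under quasi-isometry. For the second,
conjugate $g$ by the quasi-isometry, decrease $A$ and increase $D$.

Suppose that any two points of $X$ are joined by a
$(\lambda,\epsilon)$--quasi-geodesic. Joining points at distance at most
$\lambda+\epsilon$ by an edge gives a connected graph whose metric on $X$ is
quasi-isometric to the original one. HHS structures and coarse medians survive
this change of metric. So, except in Section~\ref{sec:div}, \emph{we assume that
$X$ is the vertex set of a connected graph}. In particular, every point has a
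nearest point in $Y$.

A constant is \emph{uniform} if it depends only on the constants of the ambient
structure and those in the hypotheses of the statement being proved. We write
$O(1)$ for a uniformly bounded quantity, and $a\approx b$ for $d(a,b)=O(1)$.

\subsection{Coarse medians}

\begin{defn}[Coarse median]\label{def:median}
A \emph{coarse median} on $X$ is a map $(x,y,z)\mapsto\md{x,y,z}\in X$ with the
following properties.
\begin{itemize}
\item[(M1)] It is symmetric, and $\md{x,x,y}=x$.
\item[(M2)] For some $K\ge1$, it is $K$--Lipschitz in each variable.
\item[(M3)] Suppose that two expressions built from variables and
$\md{\cdot,\cdot,\cdot}$ agree identically on $\{0,1\}$, where the median is
majority vote. Then their values in $X$ are at distance bounded independently of
the values of the variables.
\end{itemize}
\end{defn}

A coarse median in the sense of \cite{Bow13} has these properties after a bounded
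perturbation. Indeed, it is coarsely Lipschitz, and it is approximated on finite
sets by finite median algebras, which embed in powers of $\{0,1\}$. See
\cite{NWZ} for more on this point of view.

We apply (M3) to only finitely many identities. Each is checked using the
observation that, on $\{0,1\}$, \emph{the map $\md{a,b,\cdot}$ is constant if
$a=b$ and is the identity if $a\ne b$}. For example,
\begin{equation}\label{eq:idem}
\md{a,b,\md{a,b,u}}\approx\md{a,b,u}.
\end{equation}
The \emph{interval} between $a$ and $b$ is $I(a,b)=\{\md{a,b,u}:u\in X\}$. It
contains $a$ and $b$. By (M1) and (M2),
\begin{equation}\label{eq:near}
d(a,\md{a,b,u})\le K\min\{d(a,b),\,d(a,u)\}.
\end{equation}

\section{Contraction and divergence}\label{sec:div}

In this section $X$ is any geodesic space. The arguments are standard (compare
\cite{CS}, \cite{Tran} and \cite[Section~3]{RST}), and we include them to keep
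the proof self-contained.

\begin{defn}[Lower relative divergence]
Let $\partial N_r(Y)=\{x:d(x,Y)=r\}$, and let $d_r$ be the length metric on
$X-N_r(Y)$. For $\rho\in(0,1]$ and an integer $n\ge2$, put
\[
\sigma^n_\rho(r)=\inf\bigl\{d_{\rho r}(x_1,x_2) : x_1,x_2\in\partial N_r(Y),\
d_r(x_1,x_2)<\infty,\ d(x_1,x_2)\ge nr\bigr\},
\]
with $\inf\emptyset=\infty$. The family $\{\sigma_\rho^n\}$ is the \emph{lower
relative divergence} of $X$ with respect to $Y$. It is
\begin{itemize}
\item \emph{at least quadratic} if there is an integer $n_1\ge1$ such that
$\liminf_{r\to\infty}\sigma_\rho^{n_1n}(r)/r^2>0$ for all $\rho$ and $n$;
\item \emph{completely superlinear} if there is $n_0\ge3$ such that
$\{r:\sigma_\rho^{n_0}(r)\le Cr\}$ is bounded for all $\rho$ and $C$.
\end{itemize}
For a quasi-geodesic space, these terms refer to a quasi-isometric geodesic
space. Our proofs apply to any choice of that space.
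\end{defn}

The first property implies the second, with $n_0=3n_1$.

\begin{prop}\label{prop:quad}
If $Y$ is $(A,D)$--contracting, then $\sigma^n_\rho(r)\ge A\rho r^2/(4D)$
whenever $n\ge 2D+4$ and $r\ge4D$. In particular, the divergence is at least
quadratic.
\end{prop}

\begin{proof}
Let $g$ be the contracting map. Comparing $x$ with points of $Y$ gives
$d(x,g(x))\le(D+1)d(x,Y)+2D$. So any $x_1,x_2$ as in the definition of
$\sigma^n_\rho(r)$ satisfy $d(g(x_1),g(x_2))\ge 2r-4D\ge r$. A path of length
$\ell$ from $x_1$ to $x_2$ outside $N_{\rho r}(Y)$ can be cut into at most
$2\ell/(A\rho r)+1$ pieces of length at most $A\rho r/2$. The image of each piece
under $g$ has diameter at most $D$. Hence $r\le 2D\ell/(A\rho r)+D$, which gives
the bound.
\end{proof}

\begin{prop}\label{prop:super}
If the divergence is completely superlinear, then $Y$ is $Q$--strongly
quasiconvex, where $Q$ depends only on $n_0$ and on upper bounds for the sets
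$\{r:\sigma_1^{n_0}(r)\le Cr\}$.
\end{prop}

\begin{proof}
By \cite[Lemma~III.H.1.11]{BH}, a quasi-geodesic with endpoints in $Y$ is at
bounded Hausdorff distance from a continuous path $\gamma$ with the same
endpoints, in which each subpath from $s$ to $t$ has length at most
$\lambda(d(s,t)+1)$. The bound and $\lambda\ge1$ depend only on the
quasi-geodesic constants. Let $w\in\gamma$ maximize the distance to $Y$, and put
$m=d(w,Y)$. We may assume that $m\ge2\lambda$. Put $r=m/(2\lambda n_0)$.

Follow $\gamma$ from $w$ in each direction, stopping on reaching
$\partial N_r(Y)$ or after length $4\lambda m$, whichever comes first. Extend
each end, if necessary, along a geodesic to an almost nearest point of $Y$ until
it first meets $\partial N_r(Y)$. Each extension has length at most $m$. We
obtain a path outside $N_r(Y)$, of length at most $(8\lambda+2)m$, with endpoints
$x_1,x_2\in\partial N_r(Y)$.

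If no extension was needed, the path is a subpath of $\gamma$ of length at least
$2(m-r)\ge m$, so $d(x_1,x_2)\ge m/\lambda-1$. Otherwise it contains a subpath of
$\gamma$ of length at least $4\lambda m$, and $d(x_1,x_2)\ge 4m-1-2m$. In both
cases $d(x_1,x_2)\ge m/(2\lambda)=n_0r$. Thus
$\sigma_1^{n_0}(r)\le 2\lambda n_0(8\lambda+2)r$. This bounds $r$, and hence $m$.
\end{proof}

Together, these propositions give
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in any quasi-geodesic space, with
$Q$ determined by $(A,D)$.

\section{Hierarchically hyperbolic spaces}\label{sec:hhs}

We refer to \cite[Definition~1.1]{BHS} for the full definition of an HHS
$(X,\fS)$. It includes a geodesic space $CU$ and a projection
$\pi_U\colon X\to CU$ for each \emph{domain} $U\in\fS$. Two distinct domains are
nested, transverse, or orthogonal ($U\perp V$). The projections are usually
allowed to have uniformly bounded sets as values. We choose a point in each set,
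which affects only the constants. We write $d_U(x,y)$ for the distance between
$\pi_U(x)$ and $\pi_U(y)$, and $[x,y]_U$ for a geodesic joining them.

We use only the following parts of the axioms, in which $E$ is a sufficiently
large constant.
\begin{itemize}
\item[(H1)] \textbf{(Projections.)} Each $CU$ is $E$--hyperbolic, and $\pi_U$ is
$(E,E)$--coarsely Lipschitz with $E$--quasiconvex image.
\item[(H2)] \textbf{(Uniqueness.)} There is a function $\theta$ such that, if
$d_U(x,y)\le\kappa$ for all $U$, then $d(x,y)\le\theta(\kappa)$.
\item[(H3)] \textbf{(Partial realization.)} If $U\perp V$ and $u,v\in X$, then
some $x\in X$ satisfies $d_U(x,u)\le E$ and $d_V(x,v)\le E$.
\item[(H4)] \textbf{(Consistency and bounded geodesic image.)} Let $U,V$ be
distinct and not orthogonal. After possibly exchanging $U$ and $V$, there is a
point $\rho\in CU$ such that $d_V(x,y)\le E$ whenever $[x,y]_U$ misses the closed
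$E$--ball about $\rho$.
\end{itemize}
To read (H4) from the usual axioms, arrange that $V$ is transverse to or nested
in $U$, and take $\rho\in\rho^V_U$. In the transverse case, consistency puts both
$\pi_V(x)$ and $\pi_V(y)$ near $\rho^U_V$. In the nested case, it puts both near
$\rho^U_V([x,y]_U)$, which is uniformly bounded by the bounded geodesic image
axiom.

We also use Gromov's tree approximation \cite{Gro}: the union of the geodesics
between $n$ points of an $E$--hyperbolic space is $(1,c)$--quasi-isometric to a
metric tree, with $c$ depending only on $n$ and $E$. A \emph{center} of three
points is a point uniformly close to all three sides of a geodesic triangle that
they span. Centers are coarsely unique, and tree approximation carries them close
to the medians of the tree.

\begin{thm}[Existence of medians; {\cite[Theorem~7.3 and its proof]{BHS}}]
\label{thm:center}
For all $x,y,z\in X$ there is a point $\md{x,y,z}\in X$ whose projection to each
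$CU$ is a center of $\pi_U(x),\pi_U(y),\pi_U(z)$.
\end{thm}

We may choose these points so that (M1) holds, and they then form a coarse
median. To see this, note that an identity valid in $\{0,1\}$ is valid in every
tree, because median-preserving maps to $\{0,1\}$ separate the points of a tree.
By tree approximation, the two sides of the identity have uniformly close
projections to every $CU$. Likewise, moving one argument of $\md{x,y,z}$ across
an edge moves each projection by a uniformly bounded amount. Now (H2) gives (M3)
and (M2).

\begin{defn}[Hierarchical quasiconvexity]
The subset $Y$ is \emph{$k$--hierarchically quasiconvex} if each $\pi_U(Y)$ is
$k(0)$--quasiconvex in $CU$ and, for every $\kappa>0$, each point $x$ with
$d_U(x,Y)\le\kappa$ for all $U$ satisfies $d(x,Y)\le k(\kappa)$.
\end{defn}

\begin{defn}[Orthogonal projection dichotomy]
The subset $Y$ has the \emph{$B$--orthogonal projection dichotomy} if
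$\pi_V(X)\subseteq N_B(\pi_V(Y))$ whenever $U\perp V$ and $\diam\pi_U(Y)>B$.
\end{defn}

\begin{rem}
In \cite{RST} this definition has $CV$ in place of $\pi_V(X)$. The two versions
agree, up to changing $B$, under the customary normalization that the projections
are uniformly coarsely onto. That normalization is used implicitly in \cite{RST}.
Without it one has to write $\pi_V(X)$, as the subset $Y=X$ shows.
\end{rem}

\section{Constructing gates with shadows}\label{sec:shadows}

In this section $X$ carries an arbitrary coarse median. Given $x,x'\in X$ and
$y,z\in Y$, we always write
\[
\varphi=\md{x,x',\cdot},\qquad p=\varphi(y),\qquad q=\varphi(z).
\]
When checking identities in $\{0,1\}$, there are just two cases:
\begin{equation}\label{eq:cases}
\begin{aligned}
&x=x':&&\text{$\varphi$ is constant, with value $p=q$;}\\
&x\ne x':&&\text{$\varphi$ is the identity, $p=y$ and $q=z$.}
\end{aligned}
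\end{equation}

\begin{defn}[Shadow dichotomy]
The subset $Y$ has the \emph{$M$--shadow dichotomy} if, for all $x,x'\in X$ and
$y,z\in Y$,
\[
d(p,Y)\le M\quad\text{or}\quad d(p,q)\le M.
\]
\end{defn}

\subsection{Strongly quasiconvex subsets have the shadow dichotomy}
Picture $y,p,q,z$ as the corners of an arch with feet on $Y$ and top $I(p,q)$. We
first treat arches in which one leg is no longer than the top.

\begin{lem}[Arches with a short leg]\label{lem:leg}
If $Y$ is $Q$--strongly quasiconvex, there is a uniform $M_0$ such that $p$ and
$q$ are within $M_0$ of $Y$ whenever $d(y,p)\le d(p,q)$. In particular, every
point of $I(y,z)$ is within $M_0$ of $Y$ for all $y,z\in Y$.
\end{lem}

\begin{proof}
Fix $\lambda\ge K$ that bounds the error in \eqref{eq:idem}. Call a finite
sequence a \emph{chain} if consecutive terms are at most $\lambda$ apart. Given
$s,t\in I(a,b)$, apply $\md{a,b,\cdot}$ to a geodesic from $s$ to $t$, and add
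$s$ and $t$ at the ends. The result is a chain in $I(a,b)$ with at most
$d(s,t)+2$ steps. So, on a shortest chain in $I(a,b)$ from $a$ to $b$, any two
terms $s,t$ are at most $d(s,t)+2$ steps apart.

Concatenate such shortest chains $\alpha\subseteq I(y,p)$,
$\beta\subseteq I(p,q)$ and $\gamma\subseteq I(q,z)$. By \eqref{eq:cases} and
(M3),
\[
\varphi(s)\approx p\ \text{ on }\alpha,\qquad
\varphi(s)\approx s\ \text{ on }\beta,\qquad
\varphi(s)\approx q\ \text{ on }\gamma.
\]
Let $s,t$ be terms in different pieces, $n$ steps apart. If $s\in\alpha$ and
$t\in\beta$, then applying $\varphi$ gives $d(p,t)\le Kd(s,t)+O(1)$, while
\[
n\le d(s,p)+d(p,t)+4\le d(s,t)+2d(p,t)+4.
\]
The case of $\beta$ and $\gamma$ is symmetric. If $s\in\alpha$ and $t\in\gamma$,
then applying $\varphi$ gives $d(p,q)\le Kd(s,t)+O(1)$. Also
$d(s,p)\le Kd(y,p)\le Kd(p,q)$ by \eqref{eq:near}, so
\[
n\le d(s,p)+d(p,q)+d(q,t)+6\le d(s,t)+(2K+2)\,d(p,q)+6.
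\]
In every case $n$ is bounded by a uniform affine function of $d(s,t)$. The
concatenation is therefore a uniform quasi-geodesic from $y$ to $z$ through $p$
and $q$, which proves the first claim. For the second, take $x=y$. Then $p=y$,
and $q=\md{y,x',z}$ is an arbitrary point of $I(y,z)$.
\end{proof}

For a general arch, we slide the top down until one of its corners is at a fixed
distance from $Y$. We then move the foot under that corner to a nearest point of
$Y$.

\begin{prop}\label{prop:shadow}
If $Y$ is $Q$--strongly quasiconvex, then $Y$ has the $M$--shadow dichotomy for a
uniform $M$.
\end{prop}

\begin{proof}
For $u\in X$ and $y'\in Y$, to be chosen below, put
\[
a=\md{y,p,u},\qquad a'=\md{a,q,y'},\qquad b=\md{a,q,z}.
\]
With an error $C$ that is independent of all the points,
\begin{equation}\label{eq:three}
\varphi(a)\approx p,\qquad \varphi(b)\approx q,\qquad \md{y,a',a}\approx a.
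\end{equation}
We check this in $\{0,1\}$ using \eqref{eq:cases}. If $x\ne x'$, then $a=p=y$ and
$b=q=z$, and all three identities follow. If $x=x'$, the first two are immediate.
The third holds because either $a=y$, or $a=p=q$ and hence $a'=a$.

Let $R=C+(K+1)M_0$, and suppose that $d(p,Y)>R$. As $u$ runs along an edge path
from $y$ to $p$, the point $a$ moves from $y$ to $p$ in steps of size at most
$K$. We can therefore choose $u$ so that
\[
R<d(a,Y)\le R+K.
\]
Let $y'$ be a nearest point of $Y$ to $a$.

We claim that $d(a',b)<d(y',a')$. Otherwise Lemma~\ref{lem:leg}, applied with
$(a,q,y',z)$ in place of $(x,x',y,z)$, gives $y''\in Y$ with $d(a',y'')\le M_0$.
By \eqref{eq:three}, the point $a$ is then within $C+KM_0$ of
$\md{y,y'',a}\in I(y,y'')$. The second part of the lemma gives $d(a,Y)\le R$, a
contradiction.

By \eqref{eq:near} we have $d(a,a')\le Kd(a,y')$, so the claim yields
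\[
d(a,b)\le d(a,a')+d(y',a')\le(2K+1)\,d(a,y')\le(2K+1)(R+K).
\]
Applying $\varphi$ and using \eqref{eq:three}, we get
$d(p,q)\le K(2K+1)(R+K)+2C$. This last number exceeds $R$, so it serves as $M$.
\end{proof}

\subsection{The shadow dichotomy gives a contracting gate}

\begin{prop}\label{prop:gate}
If $Y$ has the $M$--shadow dichotomy, there is a map $g\colon X\to Y$ such that
\begin{equation}\label{eq:gate}
\md{x,g(x),z}\approx g(x)\qquad\text{for all $x\in X$ and $z\in Y$,}
\end{equation}
and $g$ is $(1/(2K),D)$--contracting for a uniform $D$.
\end{prop}

\begin{proof}
Given $x$, we find $u\in X$ and $g(x)\in Y$ such that $\md{x,u,z}\approx g(x)$
for all $z\in Y$. By \eqref{eq:idem}, this implies \eqref{eq:gate}. If
$d(x,Y)\le M$, take $u=x$ and let $g(x)$ be a nearest point of $Y$ to $x$. In
particular, $g$ fixes $Y$ pointwise. Otherwise fix $y\in Y$ and move $u$ along an
edge path from $y$ to $x$. The point $w=\md{x,u,y}$ moves from $y$ to $x$ in
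steps of size at most $K$, so we can stop with $M<d(w,Y)\le M+K$. By the
dichotomy, $\md{x,u,z}$ is within $M$ of $w$ for all $z\in Y$. Let $g(x)$ be a
nearest point of $Y$ to $w$.

Now let $x,x'\in X$, and take $y=g(x)$ and $z=g(x')$. Then
\[
\md{y,z,p}=\md{y,z,\md{x,x',y}}\approx\md{y,\md{x,y,z},x'}\approx\md{y,y,x'}=y.
\]
Here the first $\approx$ is (M3), checked in the cases $y=z$ and $y\ne z$, and
the second is \eqref{eq:gate}. By symmetry $\md{y,z,q}\approx z$. Hence
\begin{equation}\label{eq:lip}
d(g(x),g(x'))\le K\,d(p,q)+O(1).
\end{equation}
By \eqref{eq:near}, both $p$ and $q$ are within $Kd(x,x')$ of $x$. So
\eqref{eq:lip} shows that $g$ is coarsely Lipschitz. If moreover
$d(x,x')\le d(x,Y)/(2K)$, then
\[
d(p,q)\le d(x,Y)\le 2\,d(p,Y).
\]
Either alternative of the dichotomy now gives $d(p,q)\le2M$, and \eqref{eq:lip}
bounds $d(g(x),g(x'))$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
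Section~\ref{sec:div} gives $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, with
$(A,D)$ determining $Q$. Propositions~\ref{prop:shadow} and~\ref{prop:gate} give
$(4)\Rightarrow(\text{shadow dichotomy})\Rightarrow(1)$, with $Q$ determining $M$
and $M$ determining $(A,D)$.
\end{proof}

\section{Characterization of strongly quasiconvex subsets in HHSs}\label{sec:char}

Let $(X,\fS)$ be an HHS with the median of Theorem~\ref{thm:center}, and keep the
notation $p,q$. We have just shown that conditions (1)--(4) are equivalent to the
shadow dichotomy. It remains to compare that dichotomy with (5).

\subsection{From shadows to projections}

\begin{prop}\label{prop:five}
If $Y$ has the $M$--shadow dichotomy, then $Y$ is $k$--hierarchically quasiconvex
and has the $B$--orthogonal projection dichotomy, for uniform $k$ and $B$.
\end{prop}

\begin{proof}
\emph{Quasiconvexity of $\pi_U(Y)$.} Let $y,z\in Y$ and $c\in[y,z]_U$. By (H1),
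there is $x\in X$ with $\pi_U(x)\approx c$. Then $c$ is a center of
$\pi_U(x),\pi_U(y),\pi_U(z)$, so $c\approx\pi_U(\md{x,z,y})$. Since
$\md{x,z,z}=z$ lies in $Y$, either alternative of the dichotomy with $x'=z$ puts
$\md{x,z,y}$ within $M$ of $Y$. Hence $c$ is uniformly close to $\pi_U(Y)$.

\emph{Points that project near $Y$.} Suppose that $d_U(x,Y)\le\kappa$ for all
$U$, and let $g$ be as in Proposition~\ref{prop:gate}. Given $U$, pick $z\in Y$
with $d_U(x,z)\le\kappa+1$. By \eqref{eq:gate}, the point $\pi_U(g(x))$ is
uniformly close to $[x,z]_U$, so $d_U(x,g(x))\le\kappa+O(1)$. This holds for all
$U$, so (H2) bounds $d(x,g(x))$ in terms of $\kappa$.

\emph{Orthogonal domains.} Let $U\perp V$, let $y,z\in Y$, and let $v\in X$. By
(H3), there are $x,x'\in X$ with
\[
\pi_U(x)\approx\pi_U(y),\qquad\pi_U(x')\approx\pi_U(z),\qquad
\pi_V(x)\approx\pi_V(v)\approx\pi_V(x').
\]
Taking centers, we see that $\pi_U(p)\approx\pi_U(y)$,
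$\pi_U(q)\approx\pi_U(z)$ and $\pi_V(p)\approx\pi_V(v)$. If $d_U(y,z)$ exceeds a
suitable uniform constant, then $d(p,q)>M$ by (H1). The dichotomy then gives
$d(p,Y)\le M$, and so $d_V(v,Y)=O(1)$. Take $B$ larger than both the constant and
this bound.
\end{proof}

\subsection{From projections to shadows}

\begin{prop}\label{prop:converse}
If $Y$ is $k$--hierarchically quasiconvex and has the $B$--orthogonal projection
dichotomy, then $Y$ has the $M$--shadow dichotomy for a uniform $M$.
\end{prop}

\begin{proof}
Let $T$ be a large uniform constant, and put $M=\max\{\theta(T),k(T)\}$. Suppose
that $d(p,q)>M$ and $d(p,Y)>M$. By (H2) and hierarchical quasiconvexity, there
are domains $U$ and $V$ with
\[
d_U(p,q)>T\qquad\text{and}\qquad d_V(p,Y)>T.
\]
For four points $x,x',y,z$ of a tree, with $p$ and $q$ the projections of $y$ and
$z$ to $[x,x']$, we have
\begin{align*}
d(p,q)&=\max\bigl\{d([x,y],[x',z]),\ d([x',y],[x,z])\bigr\},\\
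d(p,[y,z])&=d([x,x'],[y,z]).
\end{align*}
By tree approximation, these equalities hold up to $O(1)$ for the projections of
our points to any domain. Use the first in $CU$, exchanging $x$ and $x'$ if
necessary. Use the second in $CV$, where $[y,z]_V$ stays within $k(0)$ of
$\pi_V(Y)$. With errors independent of $T$, we obtain
\begin{align}
d\bigl([x,y]_U,\,[x',z]_U\bigr)&\ge T-O(1),\label{eq:U}\\
d\bigl([x,x']_V,\,[y,z]_V\bigr)&\ge T-O(1).\label{eq:V}
\end{align}
Thus the quadrilateral $x,x',z,y$ has one pair of opposite sides far apart in
$CU$, and the other pair far apart in $CV$.

We claim that $U\perp V$ when $T$ is large. Quadrilaterals in a hyperbolic space
are thin, so $U\ne V$. If $U$ and $V$ are not orthogonal, then (H4) provides a
point $\rho$ in $CU$ or in $CV$. If $\rho\in CU$, then one of the two geodesics
in \eqref{eq:U} misses the closed $E$--ball about $\rho$. Hence $d_V(x,y)\le E$
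or $d_V(x',z)\le E$, contradicting \eqref{eq:V}. If $\rho\in CV$, the same
reasoning gives $d_U(x,x')\le E$ or $d_U(y,z)\le E$, contradicting \eqref{eq:U}.
This proves the claim.

Finally, for $T$ large, \eqref{eq:U} gives $d_U(y,z)>B$. The orthogonal
projection dichotomy then yields $d_V(p,Y)\le B<T$, contrary to the choice
of~$V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the proof of Theorem~\ref{thm:cm}, conditions (1)--(4) are equivalent to the
$M$--shadow dichotomy, and each of $(A,D)$, $Q$ and $M$ determines the other two.
By Propositions~\ref{prop:five} and~\ref{prop:converse}, that dichotomy is
equivalent to (5), and $M$ and $(k,B)$ determine each other.
\end{proof}

\end{document}
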